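# The minimal viable population size under horizontal gene transfer, and rescue by dormancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horizontal gene transfer can push a population towards costly traits until it dies out. We determine when this evolutionary suicide occurs in an individual-based model with competition, unilateral transfer, carrying capacity $K$ and mutation steps of size $\delta=a/\log K$. There is an explicit critical value $a_c$. If $a<a_c$, the population dies out after a single sweep, at a time that we compute. If $a>a_c$, it survives for a time at least $\exp(K^{1-a_c/a-o(1)})$. Thus the minimal viable population size is $\exp((a_c+o(1))/\delta)$. This is a finite-population effect: the deterministic model persists on both sides of the threshold. For moderate transfer rates we also prove that sufficiently rare and long-lived dormancy prevents the suicide, however small $a$ is.

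## 1. Introduction and Biological Motivation

### 1.1. Motivation and Previous Work

A plasmid that spreads by conjugation can take over a bacterial population even if it slows down reproduction. Repeated take-overs may carry the population to traits at which it cannot sustain itself. Its fate then depends on the few individuals with cheap traits that were left behind.

Billiard, Collet, Ferrière, Méléard and Tran [BCF+18] observed both outcomes in simulations of an individual-based model with a continuous trait. For moderate transfer rates the cheap traits come back again and again. For larger rates they are lost, and the population commits *evolutionary suicide*. Where the boundary lies has been studied from two directions.

Champagnat, Méléard and Tran [CMT21] considered a fixed trait grid with mutation probability $K^{-\alpha}$. They proved that the exponents of the subpopulation sizes converge to piecewise affine functions. They also gave a criterion deciding whether extinction or a *first* re-emergence occurs. Their method follows the successive resident traits, and for a general grid the criterion says nothing about later times.

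Blath, Paul and Tóbiás [BPT23] added the competition-induced dormancy of [BT20] to this model. Their convergence theorem does not cover suicide, and it stops if the changes of resident accumulate. On the basis of simulations, they conjectured that dormancy rules out suicide in their model.

The second direction is deterministic and allows a continuum of traits. Calvez et al. [CFH+20] studied a Hamilton–Jacobi limit formally and numerically. Gárriz, Léculier and Mirrahimi [GLM23] described equilibria, and Gárriz and Mirrahimi [GM25] analysed monomorphic dynamics, including a deterministic form of suicide. Deangeli Bravo [DB26] constructed a positive steady state when the transfer rate is below the principal growth rate without transfer.

In deterministic models no trait is ever lost, a shortcoming discussed in [PG10]. Champagnat, Méléard, Mirrahimi and Tran [CMMT23, CMMT26] introduced a stochastic scaling with mutation steps of order $1/\log K$, in which local extinction remains visible. Their results concern branching populations without interaction.

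### 1.2. Overview of the Present Paper

We study competition, transfer and dormancy in this last scaling, where the number of traits tends to infinity. Theorem 2.1 gives the exact boundary between suicide and long-term survival without dormancy. Theorem 2.2 shows that dormancy can reverse the outcome, which establishes a version of the conjecture of [BPT23] in our setting.

The main difficulty is survival. After the first re-emergence the population may be polymorphic and may oscillate rapidly, and we have no description of its trajectory. We prove instead that no state it can reach endangers the cheap traits more than the first sweep does. This takes the form of an inequality between two weighted population sizes which the dynamics preserves.

We use several ideas from elsewhere. Unilateral copying leads to an F-KPP equation for the distribution function, as observed by Groisman, Jonckheere and Martínez [GJM19]. We treat this equation by McKean's duality [McK75]. Examining the first violation of a preserved bound is familiar from maximum principles, for instance [KNV07]. The time averaging in Section 5 is modelled on the classical argument for replicator equations [HS98].

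Section 2 contains the model and the results, and Section 3 evaluates the threshold in two limits. The theorems are proved in Sections 4 and 5. Appendix A collects the stochastic estimates. Appendix B contains the key estimate on transfer fronts.

## 2. Presentation of the Model and Main Results

Fix $a>0$ and put $\delta=a/\log K$, so that $e^{-x/\delta}=K^{-x/a}$. The trait space is $\mathcal X=\delta\mathbb Z\cap[0,4]$. Let $n_t(y)$ and $d_t(y)$ be the numbers of active and dormant individuals of trait $y$ at time $t$. Given $C>0$, write
$$N_t=\sum_y n_t(y),\qquad S_t(y)=\sum_{y'\le y}n_t(y'),\qquad \mu_t=\frac{n_t}{N_t},\qquad \varrho_t=\frac{CN_t}{K},$$
and let $\bar y_t$ be the mean of $\mu_t$. The transitions are as follows.

- An active individual of trait $y$ gives birth at rate $4-y$ and dies at rate $1$.
- It suffers competition at rate $\varrho_t$. It then becomes dormant with probability $p$ and dies otherwise.
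- It transfers its trait to each active individual of strictly smaller trait at rate $\tau/N_t$.
- It mutates to $y+j\delta$ at rate $\nu_j$, provided $y+j\delta\in\mathcal X$. Here $\nu_j=\nu_{-j}\ge0$, $\nu_1>0$, and $\nu_j=0$ for $|j|>J$.
- A dormant individual dies at rate $\kappa\ge0$ and wakes up at rate $\sigma>0$.

Initially there are $\lfloor 3K/C\rfloor$ individuals, all active and of trait $0$. We denote the extinction time by $T_{\rm ext}$.

Births, competition and transfer are as in [CMT21], and dormancy is as in [BPT23] with a fixed dormancy trait. In contrast to those papers, mutations are small rather than rare, they go in both directions, and their rate does not depend on the trait. Traits above $3$ are not viable.

Define
$$H(q)=\sum_j\nu_j(e^{jq}-1),\qquad c=\min_{\lambda>0}\frac{H(\lambda)+\tau}{\lambda},$$
and
$$\boxed{\,a_c=\int_0^\infty\big(\tau-cq-H(q)\big)_+\,dq.\,}\tag{2.1}$$
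The function $H$ is even and convex, and $H^{-1}$ denotes its inverse on $[0,\infty)$. Let $q_*>0$ solve $H(q_*)+cq_*=\tau$, and put $y_*=H(q_*)<\tau$.

**Theorem 2.1.** *Let $p=0$ and $\tau\in(0,3)$.*

*(i) (Suicide.) Let $a<a_c$. Put*
$$z(u)=\min(cu,4),\qquad \Lambda(u)=-\int_0^u(z(u')-3)_+\,du',$$
*and define $u_*$ by $\Lambda(u_*)=-a$. Then $\delta T_{\rm ext}\to u_*$ in probability as $K\to\infty$. For every $u_1<u_*$,*
$$\sup_{t\le u_1/\delta}\Big(|\bar y_t-z(\delta t)|+\big|\delta\log(N_t/K)-\Lambda(\delta t)\big|\Big)\to0\quad\text{in probability.}$$

*(ii) (Survival.) Let $a>a_c$ and $0<\varepsilon<1-a_c/a$. With probability tending to one, for all $0\le s\le t\le\exp(K^{1-a_c/a-\varepsilon})$,*
$$S_t(y_*+\varepsilon)\ge K^{1-a_c/a-\varepsilon}\qquad\text{and}\qquad\int_s^t\varrho_r\,dr\ge(3-\tau-\varepsilon)(t-s)-\log K.$$

In case (ii), a refuge of cheap traits is present at all times, and the population is of order $K$ on average.

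**Theorem 2.2.** *Let $\tau\in(0,3/2)$ and $a>0$. There is $\varepsilon_0>0$, depending only on $\tau$, $a$ and $(\nu_j)$, such that for $0<p\le\varepsilon_0$ and $\kappa+\sigma\le\varepsilon_0$,*
$$\lim_{K\to\infty}\mathbb P\Big(N_t\ge\frac{3-2\tau}{8C}\,K\ \text{ for all }t\le\exp(K^{1/8})\Big)=1.$$

The dormancy parameters do not depend on $K$. A seed bank that was not refilled would therefore be empty after a time of order $\log K$.

**Remark 2.3.** The deterministic system obtained by letting $K\to\infty$ at a fixed small $\delta$ does not die out when $\tau<3$. Inequality (4.9) below holds for that system too. It shows that a weighted population size grows exponentially whenever the total density is small. The extinction in (i) is therefore caused by the loss of small subpopulations.

We do not treat the critical case $a=a_c$, and we do not identify the exact threshold when $p>0$.

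## 3. Examples

Consider nearest-neighbour mutations, $\nu_{\pm1}=\nu$, so that $H(q)=2\nu(\cosh q-1)$.

**Example 3.1 (frequent mutations).** Let $\nu\to\infty$ in (2.1) and substitute $q=x/\sqrt\nu$. Then $H(q)\to x^2$ and $c/\sqrt\nu\to2\sqrt\tau$, so
$$\sqrt\nu\,a_c\to\int_0^\infty(\tau-2\sqrt\tau\,x-x^2)_+\,dx=\frac{4\sqrt2-5}{3}\,\tau^{3/2}.$$
The logarithm of the minimal viable size is then about $0.219\,\tau^{3/2}/\sqrt{\nu\delta^2}$, where $\nu\delta^2$ is the mutational diffusion coefficient.

**Example 3.2 (rare mutations).** Let $\nu\to0$ and substitute $q=x\log(1/\nu)$. Then $H(q)$ tends to $0$ for $x<1$ and to $\infty$ for $x>1$, and $c\log(1/\nu)\to\tau$. Hence $a_c\sim\frac\tau2\log(1/\nu)$. Inserting $\nu=K^{-\alpha}$ formally turns $a>a_c$ into $\tau<2\delta/\alpha$. This is the approximate condition for a first re-emergence in [CMT21, Section 2.2].

## 4. Proof of Theorem 2.1

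We begin with the idea. Transfer creates a front that moves through the trait space at speed $c\delta$. A lineage at distance $\xi$ behind it has relative growth rate $\xi-\tau$, so it must last until $\xi=\tau$.

Let $Q(\xi)\ge0$ solve $H(Q)+cQ=(\tau-\xi)_+$, and put $B(\xi)=\int_0^\xi Q$. Heuristically, the number of individuals at distance $\xi\le\tau$ behind the front is $Ke^{-B(\xi)/\delta}$. By Fubini's theorem,
$$B(\tau)=a_c=\int_0^\tau\min\Big(H^{-1}(y),\frac{\tau-y}{c}\Big)\,dy.\tag{4.1}$$
The left expression will give suicide and the right one survival.

**Notation.** Write $\langle n,f\rangle=\sum_yn(y)f(y)$, and
$$\mathcal Lf(y)=\sum_{j:\,y+j\delta\in\mathcal X}\nu_j\big(f(y+j\delta)-f(y)\big),\qquad g_t=3-\tau-\varrho_t,$$
$$\gamma_t(y)=3-y-\varrho_t+\tau\sum_{y'}\operatorname{sign}(y-y')\mu_t(y').$$
The drift of $\langle n_t,f\rangle$ is $\langle n_t,\mathcal Lf+\gamma_tf\rangle+\sigma\langle d_t,f\rangle$. We have
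$$g_t-y+2\tau\mu_t([0,y))\le\gamma_t(y)\le g_t-y+2\tau\mu_t([0,y]),\qquad\langle\mu_t,\gamma_t\rangle=g_t+\tau-\bar y_t.\tag{4.2}$$

For a Lipschitz function $\varphi\ge0$ and $f=e^{-\varphi/\delta}$, put
$$X^\varphi_t=\langle n_t,f\rangle,\qquad b^\varphi_t=\frac{\langle n_t,\mathcal Lf+\gamma_tf\rangle}{X^\varphi_t},\qquad\Psi^\varphi_t=\max_{y\in\mathcal X}S_t(y)f(y).$$
Ratios are set to zero when $N_t=0$.

If $\varphi\in C^1$, then
$$\mathcal Lf=(H(\varphi')+o(1))f\tag{4.3}$$
uniformly, except at the $J$ outermost sites at each end of $\mathcal X$. At those sites (4.3) still holds if $\varphi'$ vanishes at that end. It holds with "$\ge$" if $f$ decreases towards that end, and with "$\le$" if $f$ increases towards it.

We work on the events $\Omega_K$ of Lemma A.1, which depend on two exponents $0<4\eta<\alpha<1$. Error terms are uniform on the events considered, and $C_*$ denotes constants independent of $K$.

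### 4.1. Case 1: $a<a_c$

Fix $u_1<u_*$ and choose $0<\alpha<\alpha'<1+\Lambda(u_1)/a$. We consider times $t\le u_1/\delta$ and abbreviate $z_t=z(\delta t)$. Each use of Lemma A.3 discards an event of vanishing probability. As long as $N_t\ge K^\alpha$, Lemma A.2 gives
$$\log(N_t/N_0)=\int_0^t(g_s+\tau-\bar y_s)\,ds+o(1).\tag{4.4}$$

**Step 1: The front is not faster than $c$.** Let $\lambda>0$ satisfy $H(\lambda)+\tau=c\lambda$. Put $e_t(y)=e^{\lambda(y/\delta-ct)}$ and $f_t=1+e_t$. Then
$$(\partial_t+\mathcal L)e_t\le-\tau e_t+C_*e^{-\lambda ct},$$
where the last term comes from the sites next to $0$.

Transfer contributes nothing to the drift of $\langle n_t,1\rangle$, and at most $\tau\langle n_t,e_t\rangle$ to that of $\langle n_t,e_t\rangle$. Since $f_t$ is increasing, $\langle n_t,yf_t\rangle\ge\bar y_t\langle n_t,f_t\rangle$. Thus the drift of $\langle n_t,f_t\rangle$ is at most
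$$(g_t+\tau-\bar y_t+C_*e^{-\lambda ct})\langle n_t,f_t\rangle.$$
By Lemma A.3 and (4.4), $\langle\mu_t,e_t\rangle\le C_*\log K$. Jensen's inequality yields
$$\bar y_t\le z_t+o(1).\tag{4.5}$$

Apply (4.4) from the last time before $t$ at which $N\ge\delta K$. After that time $\varrho=o(1)$, so
$$\delta\log(N_t/K)\ge\Lambda(\delta t)-o(1).\tag{4.6}$$
In particular $N_t$ does not fall to $K^{\alpha'}$, and (4.4)–(4.6) hold up to time $u_1/\delta$.

**Step 2: The front is not slower than $c$.** By (4.1) there is $\xi_1<\tau$ with $B(\xi_1)>a$. Let $\vartheta$ be the first time that some individual has trait at most $z_t-\xi_1$, capped at $u_1/\delta$. Choose $q>0$ so small that
$$H(q)+cq\le\tau-\xi_1\qquad\text{and}\qquad 4q/a<\alpha'-\alpha.$$
Let $\Psi=\Psi^\varphi$ with $\varphi(y)=qy$. Then $\Psi_t\ge N_te^{-4q/\delta}\gg K^\alpha$. Define
$$E_t=\delta\log(\Psi_t/N_0)-\delta\int_0^t(g_s+\tau-z_s)\,ds+qz_t.$$
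By (4.4),
$$E_t=\delta\int_0^t(z_s-\bar y_s)\,ds+\max_y\Big(\delta\log\frac{S_t(y)}{N_t}+q(z_t-y)\Big)+o(1).\tag{4.7}$$
The first term is at least $-o(1)$ by (4.5). Hence
$$\frac{S_t(y)}{N_t}\le\exp\Big(\frac{E_t-q(z_t-y)+o(1)}{\delta}\Big),\qquad z_t-\bar y_t\le\frac{(E_t)_+}{q}+o(1).\tag{4.8}$$

We claim that $\sup_{t\le\vartheta}E_t\le o(1)$. Otherwise, for some $\iota>0$ and along a subsequence, there is a first time $t_K\le\vartheta$ with $E_t\ge\iota e^{2\delta t/q}$. Since $E_t\le C_*\delta(1+t)$, we may assume that $\delta t_K\to u>0$. The jumps of $E$ are $o(1)$, so $E_{t_K}\to E_*:=\iota e^{2u/q}$.

We may also assume that maximisers $y_K$ of $\Psi_{t_K}$ converge to some $y$. They are occupied sites, so $y\ge z(u)-\xi_1$. Because $t_K$ is a first passage time and $z$ has slope at most $c$, Proposition B.2 applies with
$$v=\tau-z(u)-cq+2E_*/q.$$
Along a further subsequence, one of two cases occurs.

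- The ratio $S_{t_K}(y_K)/N_{t_K}$ tends to $0$. Then $v+y\le H(q)$. But $v+y>\tau-cq-\xi_1\ge H(q)$.
- The ratio is bounded away from $0$. By (4.5) and (4.8), the first term in (4.7) lies between $-o(1)$ and $E_*/2+o(1)$. Therefore $E_*/2\le q(z(u)-y)\le E_*$. In particular $y<4$, and the proposition gives $v+y\le\tau-cq$. But $v+y\ge\tau-cq+E_*/q$.

This proves the claim. Consequently, uniformly in $t\le\vartheta$, we have $\bar y_t=z_t+o(1)$ and $S_t(z_t-\iota)=o(N_t)$ for each fixed $\iota>0$. Applying (4.4) from time $3/(c\delta)$ on, and using $N\le5K/C$, we obtain equality in (4.6) up to $o(1)$.

**Step 3: No lineage escapes.** Choose $B_\iota\in C^1(\mathbb R)$ that vanishes on $(-\infty,\iota]$ and satisfies $0\le B_\iota'\le Q$ on $[0,\infty)$. We arrange that $B_\iota\to B$ uniformly on $[0,\infty)$ as $\iota\to0$. Put $\xi=z_t-y$ and $f_t(y)=e^{B_\iota(\xi)/\delta}$.

Before $\vartheta$, every occupied site has $\xi<\tau$. By (4.3), at these sites
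$$(\partial_t+\mathcal L)f_t\le\big((\tau-\xi)\mathbf 1_{\xi>\iota}+o(1)\big)f_t.$$
Let $\tilde\gamma_t=\gamma_t-\langle\mu_t,\gamma_t\rangle$. By Step 2 and (4.2), $\tilde\gamma_t=\xi-\tau+o(1)$ where $\xi>\iota$. Where $\xi\le\iota$ we have $f_t=1$, and
$$\sum_{\xi\le\iota}n_t\tilde\gamma_t=-\sum_{\xi>\iota}n_t\tilde\gamma_t=o(N_t).$$
So the drift of $\langle n_t,f_t\rangle$ is at most $(\langle\mu_t,\gamma_t\rangle+o(1))\langle n_t,f_t\rangle$. Lemma A.3 and (4.4) give $\langle n_t,f_t\rangle\le N_te^{o(1)/\delta}$.

Thus every individual alive at a time $t\le\vartheta$ satisfies
$$B_\iota(z_t-y)\le a+\Lambda(\delta t)+o(1).$$
For small $\iota$ we have $B_\iota(\xi_1)>a$, which forces $\vartheta=u_1/\delta$. This proves the uniform convergence in (i). It also shows that $\delta T_{\rm ext}>u_1$ with probability tending to one.

**Step 4: Extinction.** Put $h=(z(u_*)-3)/3>0$. For $f(y)=e^{-\lambda y/\delta}$ and $0<\lambda\le1$ we have $\mathcal Lf\le C_*\lambda f$. Fix a small $\lambda$ with $C_*\lambda\le h/2$.

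Now take $u_1$ close to $u_*$ and $\iota$ small. Then $\varepsilon_1:=a+\Lambda(u_1)<\lambda h$. By Step 3, at time $u_1/\delta$ there are $e^{(\varepsilon_1+o(1))/\delta}$ individuals, all with traits above $3+2h$.

Since $f$ is decreasing, transfer can only lower $\langle n,f\rangle$. While all traits exceed $3+h$, the drift of $\langle n,f\rangle$ is therefore at most $-\frac h2\langle n,f\rangle$. By Lemma A.3, up to and including the end of this period,
$$\langle n_{u_1/\delta+t},f\rangle\le\exp\Big(\frac{\varepsilon_1-\lambda(3+2h)+o(1)}{\delta}-\frac{ht}{2}\Big).$$
The right-hand side is smaller than $f(3+h)$, so the period never ends. It is smaller than $f(4)$ once $\delta t\ge2(\varepsilon_1+\lambda)/h$, and by then the population is extinct. Since $\lambda$ is arbitrarily small, $\delta T_{\rm ext}\to u_*$. ∎

### 4.2. Case 2: $a>a_c$

**Step 1: Two weights.** Let $\omega(y)=\int_0^yH^{-1}$ and $X=X^\omega$. The weight $e^{-\omega/\delta}$ is the usual WKB approximation of the reproductive value. Since $H(\omega'(y))=y$ and $\omega'(0)=0$, (4.2) and (4.3) give
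$$b^\omega_t\ge g_t-o(1)\tag{4.9}$$
in every state with $N_t>0$.

For small $\iota>0$ put $L(y)=(\tau-y)_+/c+\iota$. Let $y_\iota$ be the unique solution of $H(L(y))=y-\iota$. Define the continuous function $\beta$ by
$$\beta=\omega\ \text{ on }[0,y_\iota],\qquad\beta'=L\ \text{ on }(y_\iota,4].$$
For $y>y_\iota$ we have
$$\max\big(H(L(y)),(\tau-cL(y))_+\big)<y.\tag{4.10}$$
In particular $\omega-\beta$ increases strictly on $[y_\iota,4]$.

As $\iota\to0$ we have $y_\iota\to y_*$, and $\beta(4)\to a_c$ by (4.1). Put
$$k=\beta(4)+2\iota,\qquad\alpha=1-a_c/a-\varepsilon/2,\qquad\eta=\varepsilon/8.$$
Fix $\iota$ so small that $1-k/a>\alpha$ and $\omega-\beta\ge2\iota$ on $[y_*+\varepsilon,4]$. The horizon $T_K$ of Lemma A.1 is then the one in the theorem.

**Step 2: The preserved inequalities.** Let $\Psi=\Psi^\beta$. We claim that, on $\Omega_K$ and for large $K$,
$$\Psi_t<e^{\iota/\delta}X_t\qquad\text{and}\qquad X_t>Ke^{-k/\delta}\qquad\text{for all }t\le T_K.\tag{4.11}$$
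Suppose instead that, along a subsequence, (4.11) first fails at a time $t_K\le T_K$. We have $X_0=N_0$ and $\Psi\le N\le5K/C$. By Lemma A.2, $X$ changes by a bounded factor per unit time. Hence $t_K\to\infty$.

*Suppose the second inequality fails.* On $[t_K-1,t_K)$,
$$N_t\le e^{\beta(4)/\delta}\Psi_t\le e^{(\beta(4)+\iota)/\delta}X_t\le C_*Ke^{-\iota/\delta}.$$
So $g_t=3-\tau-o(1)>0$ on this interval. By (4.9) and Lemma A.2, $X_{t_K}>X_{t_K-1}$, a contradiction.

*Suppose the first inequality fails.* Let $y_K$ be maximisers of $\Psi_{t_K}$, with $y_K\to y$ along a subsequence. Since $\omega$ is increasing, $S_t(y')e^{-\omega(y')/\delta}\le X_t$ for all $y'$. Hence $(\omega-\beta)(y_K)\ge\iota$, and so $y>y_\iota$.

By the definition of $t_K$, (4.9) and Lemma A.2,
$$\log\frac{\Psi_{t_K}}{\Psi_{t_K-T}}\ge\log\frac{X_{t_K}}{X_{t_K-T}}\ge\int_{t_K-T}^{t_K}g_s\,ds-o(1),$$
locally uniformly in $T$. Proposition B.2 therefore applies with $v=0$ and $q=L(y)$. Its conclusion contradicts (4.10), except in case (b) with $y=4$, where it contradicts $\tau<4$. This proves (4.11).

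**Step 3: Conclusion.** A site $y>y_*+\varepsilon$ contributes at most
$$\Psi_te^{-(\omega-\beta)(y)/\delta}\le e^{-\iota/\delta}X_t$$
to $X_t$. There are $O(\log K)$ sites, so $S_t(y_*+\varepsilon)\ge X_t/2\ge K^\alpha$.

By (4.9), (4.11) and Lemma A.2,
$$\int_s^t(3-\tau-\varrho_r)\,dr\le\log\frac{X_t}{X_s}+o(1+t-s)\le\frac ka\log K+C_*+\varepsilon(t-s).$$
Since $k<a$, this completes the proof of (ii). ∎

## 5. Proof of Theorem 2.2

The seed bank keeps every visited trait alive for a long time. If the refuge were not refilled during that time, the time-averaged population would be almost immune to invasion by nearby traits. We show that this is impossible for a population that stays away from $0$.

**Step 0: Constants.** Let $\zeta=(3-2\tau)/4$. Choose $k\in(0,a/5]$ and a nonincreasing $C^1$ function $\psi$ such that
$$\psi=3k\ \text{ on }[0,2\tau+2\zeta],\qquad\psi=0\ \text{ on }[3-\zeta,4],\qquad H(\psi')\le\zeta.$$
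Let $\omega$ be as in Section 4.2, and let $L_0=H^{-1}(4+2\tau)$. Choose $0<\ell\le\min(\tau,\zeta)$ with $\omega(\ell)\le k/2$ and $4L_0\ell<k$. Finally, put
$$h=\frac{\ell^2}{20\tau},\qquad\varepsilon_0=\min\Big(\frac{h^2}{16},\frac{h\zeta}{52}\Big),\qquad\alpha=\frac14,\qquad\eta=\frac1{32}.$$

We show that, on $\Omega_K$ and for large $K$,
$$\varrho_t>\zeta/2,\qquad X^\psi_t<e^{-k/\delta}X^\omega_t,\qquad X^\omega_t>Ke^{-k/\delta}\tag{5.1}$$
for all $t\le T_K=\exp(K^{1/8})$. The first inequality implies the theorem.

Suppose that, along a subsequence, (5.1) first fails at $t_K\le T_K$. Up to that time $X^\psi$ and $X^\omega$ are at least of order $K^{2/5}$, so Lemma A.4 applies to them. By Lemma A.2, the last two inequalities cannot fail at bounded times.

**Step 1: The first inequality does not fail.** Before $t_K$, the number of active individuals with trait at least $3-\zeta$ is at most $X^\psi_t\le e^{-k/\delta}N_t$. Hence the drift of $N_t$ is at least $(\zeta-\varrho_t-o(1))N_t$. This is positive and of order $K$ when $\zeta/2\le\varrho_t\le3\zeta/4$. The fluctuations are $o(K)$ per unit time, so $\varrho$ cannot cross this interval downwards.

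**Step 2: The second inequality does not fail.** Suppose it does, and fix $T$. On $[t_K-T,t_K]$, the quantity $X^\psi$ is at least of order $Ke^{-2k/\delta}$. Sites $y\le2\tau+2\zeta$ contribute only $O(Ke^{-3k/\delta})$ to it. By (4.2), (4.3) and (4.9),
$$b^\psi_t\le g_t-\zeta+o(1)\le b^\omega_t-\zeta/2.$$
For large $T$, Lemma A.4(b) shows that $X^\psi/X^\omega$ is smaller at $t_K$ than at $t_K-T$. This is a contradiction.

**Step 3: The third inequality does not fail.** Suppose it does, and let
$$I=\big[t_K-4k/(h^2\delta),\,t_K\big].$$
By Lemma A.4(a), over a time $|I|$ an exponent $\delta\log(X^\varphi/K)$ that starts above $-k$ can drop by at most $k/4+o(1)$.

Applied to $\omega$, this shows that $I\subset[1,t_K]$ and that $\delta\log(X^\omega_t/K)\le-3k/4+o(1)$ on $I$. Since $\omega(\ell)\le k/2$, we get $\mu_t([0,\ell])=o(1)$ on $I$.

*Test weights.* For $x\in G=h\mathbb Z\cap[0,3]$, choose a convex $C^1$ function $\varphi_x\ge0$ that vanishes at $x+h/2$ and has $|\varphi_x'|=L_0$ outside $[x,x+h]$. By (4.2), (4.3) and the choice of $L_0$,
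$$b_t^{\varphi_x}\ge g_t-x-h+2\tau\mu_t([0,x))-o(1).\tag{5.2}$$

Call $x$ *visited* from the first time in $I$ at which $\delta\log(X^{\varphi_x}_t/K)\ge-k/2$. From then on, this exponent stays in $[-k,o(1)]$. Before then $\mu_t([x-\ell,x+\ell])=o(1)$, because $\varphi_x\le2L_0\ell<k/2$ on that set.

There is a subinterval $I'\subset I$ of length at least $k/(h\delta)$ on which the set of visited points is constant. Pass to a subsequence along which this set is fixed and the averages of $\mu_t$ and $g_t$ over $I'$ converge, say to $\bar\mu$ and $\bar g$. Let $\bar y$ be the mean of $\bar\mu$. The support of $\bar\mu$ lies in $[\ell,3-\zeta]$, and every $x\in G$ at distance less than $\ell$ from it is visited.

*Averaged inequalities.* For visited $x$, (5.2) and Lemma A.4(a) give
$$\bar g-x+2\tau\bar\mu([0,x))\le2h.$$
The relative drift of $N_t$ is $g_t+\tau-\bar y_t+\sigma\langle d_t,1\rangle/N_t$. By Lemma A.1, its last term is at most $52p/\zeta\le h$. Since $\log(N_t/K)$ is bounded, averaging gives $\bar g+\tau-\bar y\ge-h$. Therefore
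$$\bar y-\tau-x+2\tau\bar\mu([0,x))\le3h\qquad\text{for visited }x.\tag{5.3}$$

Let $y(u)$, $0<u<1$, be the quantile function of $\bar\mu$, and put
$$w(u)=\bar y-\tau-y(u)+2\tau u.$$
Then $\int_0^1w=0$. Taking $x\in G\cap(y(u),y(u)+h]$ in (5.3) gives $w(u)\le4h$.

Let $y_0\ge\ell$ be the left end of the support of $\bar\mu$. Taking $x\in G\cap(y_0-\ell,y_0-\ell+h]$ gives $w(u)\le4h-\ell+2\tau u$. Hence
$$0=\int_0^1w\le4h-\int_0^1(\ell-2\tau u)_+\,du=\frac{\ell^2}{5\tau}-\frac{\ell^2}{4\tau}<0.$$
This contradiction proves (5.1). ∎

## Appendix A. Results on Weighted Population Sizes

Let $p\le1/10$ and $0<4\eta<\alpha<1$, and put $T_K=\exp(K^{\alpha-4\eta})$. Let $M^a(y)$ and $M^d(y)$ be the martingale parts of $n(y)$ and $d(y)$, and set
$$R_t(y)=d_t(y)+\sum_{|j|\le J}n_t(y+j\delta).$$

**Lemma A.1.** *There are events $\Omega_K$ with $\mathbb P(\Omega_K)\to1$ on which, up to time $T_K$,*
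$$\varrho_t\le5,\qquad(\kappa+\sigma)\langle d_t,1\rangle\le26pK/C.\tag{A.1}$$
*Moreover, for all $y\in\mathcal X$, integers $i\ge0$, times $t\in[i,i+1]\cap[0,T_K]$ and $M\in\{M^a(y),M^d(y)\}$,*
$$|M_t-M_i|\le K^{\alpha-2\eta}+C_*K^{-\eta}\int_i^tR_s(y)\,ds.\tag{A.2}$$

*Proof.* Stop the process when (A.1) first fails. The martingales then have jumps of size one and $d\langle M\rangle_t\le C_*R_t(y)\,dt$. For $|\lambda|\le1$, the process $\exp(\lambda M-\lambda^2\langle M\rangle)$ is a supermartingale.

Take $\lambda=\pm K^{-\eta}$. By the maximal inequality, (A.2) fails for given $y$, $i$ and $M$ with probability at most $2\exp(-K^{\alpha-3\eta})$. A union bound gives (A.2) for the stopped process.

On this event, the fluctuations of $N$ and $\langle d,1\rangle$ are $o(K)$ per unit time. The drift of $N$ is at most $-K/C$ when $4\le\varrho\le5$. For $p>0$, the drift of $\langle d,1\rangle$ is at most $-pK/(2C)$ when $(\kappa+\sigma)\langle d,1\rangle\ge25.5\,pK/C$. For $p=0$ there are no dormant individuals. Hence (A.1) does not fail up to time $T_K$. ∎

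For a Lipschitz function $\varphi\ge0$, write $X=X^\varphi$, $D=\langle d,e^{-\varphi/\delta}\rangle$ and $b=b^\varphi$. Let $P_{s,t}$ be the propagator of the linear system
$$\dot X=b_tX+\sigma D,\qquad\dot D=p\varrho_tX-(\kappa+\sigma)D.\tag{A.3}$$

**Lemma A.2.** *On $\Omega_K$, let $s\le t\le\min(s+1,T_K)$, and assume that $X+D\ge K^\alpha$ at some time in $[s,t]$. Then $X+D$ varies by a bounded factor on $[s,t]$, and*
$$(X_t,D_t)=P_{s,t}(X_s,D_s)+O(K^{-\eta})(X_s+D_s).$$
*In particular, if $p=0$, then $\log(X_t/X_s)=\int_s^tb_r\,dr+O(K^{-\eta})$.*

*Proof.* The drift of $(X,D)$ is given by (A.3), whose coefficients are bounded. Let $Z$ be the supremum of $X+D$ on $[\lfloor s\rfloor,t]$. The weights are at most one, and neighbouring weights are comparable. Summing (A.2) over the $O(\log K)$ sites therefore bounds the martingale increments on this interval by $C_*K^{-\eta}Z$.

Variation of constants gives the stated formula between any two times of the interval, with error $O(K^{-\eta}Z)$. The propagators and their inverses are bounded, so $X+D\ge Z/C_*$ throughout. ∎

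**Lemma A.3.** *Let $p=0$, and let $f_t>0$ be deterministic, continuous and piecewise $C^1$ in $t$. Put $b_t=\langle n_t,(\partial_t+\mathcal L+\gamma_t)f_t\rangle/\langle n_t,f_t\rangle$. For each $s\ge0$, with probability at least $1-1/\log K$,*
$$\langle n_t,f_t\rangle\le(\log K)\,\langle n_s,f_s\rangle\exp\Big(\int_s^tb_r\,dr\Big)\qquad\text{for all }t\ge s.$$

*Proof.* The process $\langle n_t,f_t\rangle\exp(-\int_s^tb)$ is a nonnegative local martingale. Apply the maximal inequality. ∎

**Lemma A.4.** *Let $p>0$ and $1\le s\le t\le T_K$. On $\Omega_K$, assume that $\varrho$ is bounded below by a positive constant before time $t$, and that $X^\varphi\ge K^\alpha$ on $[s,t]$.*

*(a) We have*
$$\log\frac{X^\varphi_t}{X^\varphi_s}\ge\max\Big(\int_s^tb^\varphi_r\,dr,\,-(\kappa+\sigma)(t-s)\Big)-C_*\big(1+K^{-\eta}(t-s)\big).$$

*(b) If also $X^\psi\ge K^\alpha$ and $b^\psi\le b^\varphi-\varepsilon$ on $[s,t]$ for a fixed $\varepsilon>0$, then*
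$$\frac{X^\psi_t}{X^\varphi_t}\le C_*e^{-\varepsilon'(t-s)}\frac{X^\psi_s}{X^\varphi_s},$$
*where $\varepsilon'>0$ does not depend on $K$, $s$ or $t$.*

*Proof.* The off-diagonal coefficients of (A.3) are bounded below. So all entries of its unit-time propagator lie in $[1/C_*,C_*]$. By Lemma A.2, $X$ and $D$ are comparable on $[s,t]$. Each of them follows (A.3) over a unit interval up to a factor $1+O(K^{-\eta})$. The inequalities $\dot X\ge bX$ and $\dot D\ge-(\kappa+\sigma)D$ now give (a).

For (b), consider exact solutions of (A.3) on a unit interval. The ratios $U=X^\psi/X^\varphi$ and $V=D^\psi/D^\varphi$ satisfy
$$\dot U\le-\varepsilon U+\sigma\frac{D^\varphi}{X^\varphi}(V-U),\qquad\dot V=p\varrho\frac{X^\varphi}{D^\varphi}(U-V).$$
Both exchange rates are bounded above and away from zero. Thus $\max(U,V)$ is nonincreasing and contracts by a fixed factor over the interval. For large $K$ this absorbs the factor $1+O(K^{-\eta})$. Iterate, and use that $U$ and $V$ are comparable. ∎

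## Appendix B. Results on Transfer Fronts

Throughout this appendix $p=0$. For functions on $\mathbb Z$ put
$$AF(j)=\sum_i\nu_i\big(F(j+i)-F(j)\big).$$

We use the Hammersley–Kingman–Biggins theorem [Big76] in the following form. Let particles jump by $i$ at rate $\nu_i$ and split into two at rate $\tau$. Then the position of the rightmost particle at time $t$, divided by $t$, converges in probability to $c$.

**Lemma B.1.** *For every $\varepsilon>0$ there is $T_0$ with the following property. Let $T\ge T_0$, let $\theta:[0,T]\to[0,1]$ be continuous, and let $Y:[0,T]\times\mathbb Z\to[0,1]$ be Lipschitz in time with*
$$\partial_sY\le AY-\tau\theta(s)Y(1-Y).\tag{B.1}$$
*If $Y_0(j)\le1/3$ for all $j\le j_0$, then $Y_T(j)\le2/3$ for all $j\le j_0+c\int_0^T\theta-\varepsilon T$.*

*Proof.* Consider the branching random walk started at $0$ with jump rates $\nu_i$ and branching rate $\tau\theta(T-s)$ at time $s$. Let $(x_m)$ be its positions at time $T$. The comparison principle and McKean's representation give
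$$Y_T(j)\le\mathbb E\prod_mY_0(j-x_m)\le\frac13+\mathbb P\big(\max_mx_m<j-j_0\big).$$

Split the jumps into two independent kinds, with rates $\theta(T-s)\nu_i$ and $(1-\theta(T-s))\nu_i$. The branching and the jumps of the first kind form the homogeneous branching random walk, run for the time $\Theta=\int_0^T\theta$. For large $T$, uniformly in $\Theta\le T$, its rightmost particle lies beyond $c\Theta-\varepsilon T/2$ with probability at least $5/6$.

Along the ancestral line of that particle, the sum of the jumps of the second kind is centred, with variance at most $T\sum_i i^2\nu_i$. By Chebyshev's inequality it exceeds $-\varepsilon T/2$ with probability at least $5/6$ for large $T$. So the probability in the display is at most $1/3$. ∎

The next result bounds the growth of $\Psi^\varphi$ whatever the rest of the population does. The mechanism is as follows. A group of neighbouring traits holding a fraction $\theta$ of the population gains $\tau\theta$ in growth rate over the traits below it. But transfer within the group moves it to the right by at least $c\theta$ sites per unit time, which costs $qc\theta$ in weight. The net gain is at most $(\tau-cq)_+$, however $\theta$ fluctuates.

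**Proposition B.2.** *Let $\varphi\ge0$ be nondecreasing and Lipschitz, and let $\Psi=\Psi^\varphi$. Along a sequence $K\to\infty$, consider outcomes in $\Omega_K$ and times $t_K\le T_K$ with $t_K\to\infty$ and $\Psi_{t_K}/K^\alpha\to\infty$. Let $y_K\to y$ be maximisers of $\Psi_{t_K}$. Assume that $\varphi$ is $C^1$ near $y$ with $q=\varphi'(y)>0$. Assume also that, for some $v\in\mathbb R$ and locally uniformly in $T\ge0$,*
$$\log\frac{\Psi_{t_K}}{\Psi_{t_K-T}}\ge\int_{t_K-T}^{t_K}g_s\,ds+vT-o(1).\tag{B.2}$$

*(a) If $S_{t_K}(y_K)/N_{t_K}\to0$, then $v+y\le H(q)$.*

*(b) If this ratio is bounded away from $0$, then $v+y\le\tau$. If moreover $y<4$, then $v+y\le(\tau-cq)_+$.*

*Proof.* Put $r=v+y$. We pass to subsequences freely.

**Step 1: Rescaling.** The drift of $S_t(x)$, for $x\in\mathcal X$, is
$$\sum_{x'\le x}\mathcal Ln_t(x')+(g_t-x)S_t(x)+\delta\sum_{x'<x}S_t(x')+\tau\frac{S_t(x)^2}{N_t}.\tag{B.3}$$
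If $x+J\delta\le4$, the first term is at most $\sum_i\nu_i(S_t(x+i\delta)-S_t(x))$, because suppressing jumps below $0$ only reduces the inflow. If also $x\ge J\delta$, there is equality.

For $s\le0$ and $j\in\mathbb Z$ define
$$Z^K_s=S_{t_K}(y_K)\exp\Big(-\int_{t_K+s}^{t_K}(g_{t}-y_K)\,dt\Big),$$
$$F^K_s(j)=\frac{S_{t_K+s}(y_K+j\delta)}{Z^K_s},\qquad\chi^K_s=\frac{Z^K_s}{N_{t_K+s}}.$$
Then $F^K_0(0)=1$ and $\chi^KF^K\le1$, and $F^K$ is nondecreasing in $j$. Since $S_t(x)\le\Psi_te^{\varphi(x)/\delta}$, assumption (B.2) gives, locally uniformly,
$$F^K_s(j)\le(1+o(1))e^{rs+qj}.\tag{B.4}$$

The function $\varphi$ is nondecreasing and has slope at least $q/2$ near $y$. Hence, for fixed $j$,
$$\sum_{x'\le y_K+j\delta}e^{(\varphi(x')-\varphi(y_K))/\delta}=O(1).$$
So the third term of (B.3) is $o(Z^K_s)$. By (A.2), (B.4) and $S_{t_K}(y_K)\ge K^\alpha$, the martingale increments on bounded time intervals are also $o(Z^K_s)$.

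By Lemma A.2 with $\varphi=0$, the function $\log\chi^K$ is Lipschitz up to $o(1)$. The Arzelà–Ascoli theorem now gives locally uniform limits $F$ and $\chi$, and $F$ is locally Lipschitz in time. In case (a), $\chi\equiv0$. In case (b), $\chi$ is positive and continuous.

**Step 2: The upper end of the trait space.** Suppose that $y_K+j_1\delta=\max\mathcal X$ for a fixed $j_1$. Then $y=4$, and (B.4) shows that we are in case (b).

At this site $S=N$, so (B.3) gives $\partial_sF_s(j_1)=\tau F_s(j_1)$. Therefore
$$1\le F_0(j_1)\le e^{qj_1+(\tau-r)T}\qquad\text{for all }T>0,$$
and $r\le\tau$.

From now on assume that $(4-y_K)/\delta\to\infty$. Then (B.3) yields, on $(-\infty,0]\times\mathbb Z$,
$$\partial_sF\le AF+\tau\chi F^2,\qquad\text{with equality for }j\ge J.\tag{B.5}$$

**Step 3: Case (a).** Here (B.5) is linear. Comparison with the exponential solution and (B.4) give
$$1=F_0(0)\le e^{(H(q)-r)T}.$$
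Thus $r\le H(q)$.

**Step 4: Case (b).** The limit $m_s=\lim_{j\to\infty}F_s(j)$ is at most $1/\chi_s$, and $m_0\ge1$. Put $\theta=\chi m\in[0,1]$. Letting $j\to\infty$ in the integrated form of (B.5) gives $\dot m=\tau\theta m$. Consequently $Y=F/m$ satisfies (B.1). It increases from $0$ to $1$ as $j$ runs through $\mathbb Z$.

Choose $j_1$ with $Y_0(j_1)>2/3$. For $T>0$, let $j(T)$ be the smallest $j$ with $Y_{-T}(j)>1/3$, and put $\Theta=\int_{-T}^0\theta$. For $T\ge T_0(\varepsilon)$, Lemma B.1 gives
$$j(T)\le j_1+1-c\Theta+\varepsilon T.$$
On the other hand, (B.4) gives
$$\tfrac13e^{-\tau\Theta}\le\tfrac13m_{-T}\le F_{-T}(j(T))\le e^{-rT+qj(T)}.$$
Combining the two bounds,
$$rT\le(\tau-cq)\Theta+q\varepsilon T+q(j_1+1)+\log3.$$
Since $0\le\Theta\le T$, letting $T\to\infty$ and then $\varepsilon\to0$ gives $r\le(\tau-cq)_+$. ∎
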